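\documentclass[aps,twocolumn,showpacs]{revtex4}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{{\sf D}}
\newcommand{\M}{{\sf M}}
\newcommand{\U}{{\sf U}}
\newcommand{\V}{{\sf V}}
\newcommand{\X}{{\sf X}}
\newcommand{\Z}{{\sf Z}}
\newcommand{\Co}{C_{\rm o}}
\newcommand{\So}{S_{\rm o}}
\newcommand{\Ce}{C_{\rm e}}
\newcommand{\Se}{S_{\rm e}}

\begin{document}

\title{Physical Boundary Conditions for the Four Product Terms of the
Two-Dimensional Ising Model on a Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A known relation between the Brascamp-Kunz partition function and one of
the four products that make up the Ising partition function on a torus is
extended to all four products and all lattice sizes.
Up to elementary factors, each product is the squared partition function
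of a cylinder with explicit surface fields.
For three products the fields are real at all temperatures.
For the fourth they are real if $T\le T_c$, and it is proved that no real
layered boundary of finite depth can replace them if $T>T_c$.
The Brascamp-Kunz boundary conditions are shown to be the only
temperature-independent layered ones with such a relation.
On the triangular lattice, the obstruction above $T_c$ disappears exactly
when the two couplings between adjacent rows are equal.
\end{abstract}

\pacs{05.50.+q, 68.35.Rh, 64.60.Cn}

\maketitle

Some time ago, Kastening \cite{ka} expressed the partition functions of the
square-lattice Ising model with periodic and antiperiodic boundary
conditions through the four products $\Co$, $\So$, $\Ce$, $\Se$ of Kaufman's
solution \cite{kaufman} (see also \cite{wuhu}).
For even $n$ he found the relation
\beq
\label{old}
\So^{(2m+2,n)}=\So^{(2,n)}\big[Z_{\rm BK}^{(m,n)}\big]^2
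\eeq
to the partition function with Brascamp-Kunz (BK) boundary conditions
\cite{brku}, the isotropic case being due to \cite{izoghu}.
He obtained (\ref{old}) by comparing two exact solutions, and asked whether
it can be understood without them and whether the products are related to
further physical boundary conditions.
Here we trace (\ref{old}) to the Cayley-Hamilton theorem and find that it is
one of four relations, (\ref{r1})--(\ref{r4}) below, which together cover
all four products and tori of any size.
We then determine at which temperatures layered boundaries with this
property exist, prove that only the BK ones are temperature independent,
and treat the triangular lattice.
Boundary conditions that give a single product are sought because they make
finite-size scaling (FSS) and the zeros of the partition function
explicit \cite{jake,izoghu,liwa1}.

Our notation is close to that of \cite{ka}, with the abbreviations
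$c_a=\cosh2a$ and $z_a=\sinh2a$ for any coupling $a$.
Consider rows $\mu=0,\ldots,m+1$ of $n$ spins $s_{\mu\nu}=\pm1$, closed by
$s_{\mu,n+1}=\sigma_bs_{\mu1}$ with $\sigma_b=\pm1$, and let
\beq
\label{energy}
-\beta E=\sum_{\nu=1}^n\Big(\sum_{\mu=0}^ma_\mu s_{\mu\nu}s_{\mu+1,\nu}
+\sum_{\mu=1}^mb_\mu s_{\mu\nu}s_{\mu,\nu+1}\Big).
\eeq
The bulk couplings are $a_\mu=a>0$ and $b_\mu=b>0$, and $T\le T_c$ means
$e^{2b}\tanh a\ge1$.
The two outer rows are frozen.
A frozen row of type $+$ or $-$ is restricted to the configurations that
maximize or minimize $\sum_\nu s_{\mu\nu}s_{\mu,\nu+1}$, respectively.
The cylinder partition function $Z^{(m,n)}$ is the sum of $e^{-\beta E}$
over rows $1,\ldots,m$, averaged over the configurations of the frozen rows.
Unless stated otherwise, row $0$ has type $+$ and row $m+1$ has type $-$.

For $\sigma_b=1$ and even $n$, the four terms of the average are equal by
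spin reversal and translation.
We then simply have a uniform field $a_0$ on the first row and a staggered
field $a_m$ on the last, and $a_0=a_m=a$ gives $Z_{\rm BK}$.

On the $m\times n$ torus, let the first and second index of $Z_{\rm pp}$,
$Z_{\rm pa}$, $Z_{\rm ap}$, $Z_{\rm aa}$ denote periodic or antiperiodic
boundary conditions in the $a$ and $b$ direction.
The four products of \cite{ka} are
\begin{align}
\label{defo}
\Co,\So&=\tfrac12(Z_{\rm pp}+Z_{\rm ap})\pm\tfrac12(Z_{\rm pa}-Z_{\rm aa}),\\
\label{defe}
\Ce,\Se&=\tfrac12(Z_{\rm pa}+Z_{\rm aa})\pm\tfrac12(Z_{\rm pp}-Z_{\rm ap}).
\end{align}
Wherever $C$ and $S$ are treated together, the upper sign refers to $C$.

With Pauli matrices $\X_\nu$, $\Z_\nu$ and $\Z_{n+1}=\sigma_b\Z_1$, the
transfer matrices are
\beq
\V_a=\prod_{\nu=1}^n(e^a+e^{-a}\X_\nu),\qquad \V_b=e^{b{\sf H}},
\eeq
where ${\sf H}=\sum_\nu\Z_\nu\Z_{\nu+1}$.
We decompose them as in \cite{sml}.
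Define $\M_\nu=\X_1\cdots\X_\nu$, $\U=\M_n$ and fermions $\psi_\nu$ by
\begin{align}
\xi_\nu&=\Z_\nu\M_{\nu-1}=\psi_\nu^\dagger+\psi_\nu,\nn\\
\eta_\nu&=\Z_\nu\M_\nu=\psi_\nu^\dagger-\psi_\nu.
\end{align}
Then $\X_\nu=1-2\psi_\nu^\dagger\psi_\nu$ and
${\sf H}=\sum_\nu\eta_\nu\xi_{\nu+1}$, with $\xi_{n+1}=\mp\sigma_b\xi_1$ on
the subspace $\U=\pm1$.
Write $\psi_\nu=n^{-1/2}\sum_\theta e^{i\theta\nu}\psi_\theta$, where
$\theta=k\pi/n\in(-\pi,\pi]$ and $k$ is odd for $\sigma_b\U=1$ and even for
$\sigma_b\U=-1$.
With $x=\cos\theta$ and $y=\sin\theta$,
\beq
{\sf H}=\sum_\theta x(2\psi_\theta^\dagger\psi_\theta-1)
+\!\sum_{0<\theta<\pi}\!2y(i\psi_\theta^\dagger\psi_{-\theta}^\dagger
+{\rm h.c.}),
\eeq
while $\V_a$ gives a factor $2\cosh a$ for each empty mode and $2\sinh a$
for each occupied one.

For a pair $\pm\theta$ with $0<\theta<\pi$, let $f$ be the empty state, let
$g=i\psi_\theta^\dagger\psi_{-\theta}^\dagger f$, and define
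\beq
e_+=f\sin\tfrac\theta2+g\cos\tfrac\theta2,\quad
e_-=f\cos\tfrac\theta2-g\sin\tfrac\theta2.
\eeq
In the basis $(e_+,e_-)$, the matrices $\V_a$ and $\V_b$ act as
\beq
\label{ab}
A_a=2\begin{pmatrix}c_a-x&y\\y&c_a+x\end{pmatrix},\quad
B_b=\begin{pmatrix}e^{2b}&0\\0&e^{-2b}\end{pmatrix}.
\eeq
On the two singly occupied states they act as the numbers $2z_a$ and $1$.

Antiperiodicity in the $a$ direction inserts $\U$ into the trace.
Hence (\ref{defo}) and (\ref{defe}) are traces over all fermion states with
odd and even $k$, respectively, with $\U$ inserted for $S$.
An unpaired mode $\theta=0$ or $\pi$, if present, contributes the factor
\beq
\label{unt}
(2e^{-bx}\cosh a)^m\pm(2e^{bx}\sinh a)^m.
\eeq
Denoting the omission of such factors by a hat, we have
\beq
\label{torus}
\hat C^{(m,n)},\hat S^{(m,n)}=\prod_{0<\theta<\pi}(\tr W^m\pm2\omega^m)
\eeq
with $W=A_aB_b$ and $\omega=2z_a$, so that $\det W=\omega^2$.

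As in \cite{liwa2}, we obtain frozen rows from infinite couplings.
The sum of all configurations of a row is proportional to the fermion
vacuum.
Applying $\V_b$ to it and letting $b\to\pm\infty$ shows that the sum of the
configurations of type $\pm$ is proportional to the product of the $e_\pm$
over all pairs, with the unpaired modes empty.
This state has $\U=1$, so $\sigma_b=1$ selects odd $k$ and $\sigma_b=-1$
selects even $k$.
The normalization does not depend on $m$ or the couplings and is fixed by
$Z=1$ for $m=0$, $a_0=0$.
Each unpaired mode thus contributes
\beq
\label{unc}
2^m\prod_{\mu=0}^m\cosh a_\mu\prod_{\mu=1}^me^{-b_\mu x}
\eeq
to $Z$, and the remaining factor is
\beq
\label{cyl}
\hat Z^{(m,n)}=\prod_{0<\theta<\pi}
\frac{e_-^TA_{a_m}B_{b_m}\cdots B_{b_1}A_{a_0}e_+}{2y}.
\eeq
For other types of frozen rows, only the outer vectors and the normalization
change.
For $\sigma_b=1$ and even $n$ there are no unpaired modes, and all hats may
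be dropped.

Now let $W$ be any $2\times2$ matrix with $\det W=\omega^2$.
Define $u_{-1}=0$, $u_0=1$ and $u_{j+1}=u_j\tr W-\omega^2u_{j-1}$.
The Cayley-Hamilton theorem gives $W^{j+1}=u_jW-\omega^2u_{j-1}$.
Since $e_+$ and $e_-$ are orthogonal,
\beq
\label{ch}
e_-^TW^{j+1}e_+=u_j\,e_-^TWe_+.
\eeq
For $m\ge1$ we also have $\tr W^m=u_m-\omega^2u_{m-2}$ and, with
$t_j^\pm=\tr W^j\pm2\omega^j$,
\begin{align}
\label{c1}
t^-_{2m+2}&=t_2^-u_m^2,\\
\label{c2}
t^\pm_{2m+1}&=t_1^\pm(u_m\mp\omega u_{m-1})^2,\\
\label{c3}
t^+_{2m}&=(u_m-\omega^2u_{m-2})^2.
\end{align}
These are the classical identities for the four kinds of Chebyshev
polynomials.
Being polynomial in $\tr W$ and $\omega$, they need only be checked for
$W={\rm diag}(\omega e^\gamma,\omega e^{-\gamma})$, where
\beq
\label{uj}
u_j=\omega^j\sinh[(j+1)\gamma]/\sinh\gamma.
\eeq

All four polynomials can be produced by surface fields.
Give all couplings their bulk values except $a_0=h$ and $a_m=h'$, and
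parametrize these by
\begin{align}
\cosh2h&=\cosh2a-p\,e^{-2b}\sinh2a,\nn\\
\label{fields}
\cosh2h'&=\cosh2a-q\,e^{2b}\sinh2a.
\end{align}
Call the resulting partition function $Z_{p,q}$.
By (\ref{ab}), $A_h=A_a-p\omega e^{-2b}$ and $A_{h'}=A_a-q\omega e^{2b}$.
Inserting this into (\ref{cyl}) and using $B_be_\pm=e^{\pm2b}e_\pm$ and
(\ref{ch}), we obtain
\beq
\label{zpq}
\hat Z_{p,q}^{(m,n)}=\!\prod_{0<\theta<\pi}\!
\big[u_m-(p+q)\omega u_{m-1}+pq\,\omega^2u_{m-2}\big].
\eeq
Comparison with (\ref{torus}) and (\ref{c1})--(\ref{c3}) gives our main
result.
For all $m,n\ge1$,
\begin{align}
\label{r1}
\hat S^{(2m+2,n)}&=\hat S^{(2,n)}\big[\hat Z_{0,0}^{(m,n)}\big]^2,\\
\label{r2}
\hat S^{(2m+1,n)}&=\hat S^{(1,n)}\big[\hat Z_{0,-1}^{(m,n)}\big]^2,\\
\label{r3}
\hat C^{(2m+1,n)}&=\hat C^{(1,n)}\big[\hat Z_{1,0}^{(m,n)}\big]^2,\\
\label{r4}
\hat C^{(2m,n)}&=\big[\hat Z_{1,-1}^{(m,n)}\big]^2,
\end{align}
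where $C$ and $S$ carry the index o for $\sigma_b=1$ and e for
$\sigma_b=-1$.
The omitted factors are (\ref{unt}) and (\ref{unc}), and the sign change of
$\Se$ at $T_c$ resides in (\ref{unt}).
As a check, direct summation for $m=1$, $n=2$, $\sigma_b=1$ gives
$Z_{1,-1}=2e^{2b}c_h+2e^{-2b}c_{h'}=4c_ac_b$, in agreement with
$\Co^{(2,2)}=16c_a^2c_b^2$ from \cite{ka}.

Equation (\ref{old}) is the case $\sigma_b=1$, $n$ even of (\ref{r1}).
Its derivation required no eigenvalues of the transfer matrix.
It holds because the two BK rows are orthogonal in every pair space, and it
therefore survives for arbitrary real couplings $a_\mu$, $b_\mu$ of period
$\ell$ in $\mu$.
Taking for $W$ and $\omega$ the products over one period, we find from
(\ref{ch}) and (\ref{c1})
\beq
\hat S^{(2j\ell,n)}\big[\hat Z^{(\ell-1,n)}\big]^2
=\hat S^{(2\ell,n)}\big[\hat Z^{(j\ell-1,n)}\big]^2.
\eeq

The fields in (\ref{r1}) and (\ref{r2}) are real at all temperatures.
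This settles $\So$ and $\Se$, and also $\Ce$, because
$\Ce^{(m,n)}(a,b)=\So^{(n,m)}(b,a)$ by (\ref{defo}) and (\ref{defe}).
For $\Co$ we need $p=1$, that is,
\beq
e^{2b}(\cosh2a-\cosh2h)=\sinh2a.
\eeq
This is Abraham's condition for critical wetting \cite{abraham}.
The field $h$ is real for $T<T_c$, vanishes at $T_c$ and is imaginary for
$T>T_c$.

One might hope to reach $T>T_c$ with a thicker boundary.
Call a boundary condition \emph{layered} if each frozen row has either type
and finitely many $a_\mu$, $b_\mu$ next to each end have arbitrary real
values.
These values may depend on $a$ and $b$, but not on $m$ or $n$.
Free edges are included as $a_\mu=0$, and the signs of the $a_\mu$ are
immaterial by (\ref{ab}).
We say that the boundary condition \emph{represents} $\Co$ if there is an
integer $r$ such that, for $\sigma_b=1$ and every even $n$, the ratio
$[Z^{(m,n)}]^2/\Co^{(2m+r,n)}$ is independent of $m$ for large $m$.
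The same definition applies to $\So$.

To analyze this condition, let $R=B_{b/2}A_aB_{b/2}$.
This matrix is symmetric, with eigenvalues $\omega e^{\pm\gamma}$, where
\beq
\cosh\gamma=(c_ac_b-xz_b)/z_a.
\eeq
For $0<\theta<\pi$, all entries of $A_{a_\mu}$ are positive for any real
$a_\mu$.
The matrix element in (\ref{cyl}) therefore has the form
$v'^TR^{m-m_0}v$ with a fixed integer $m_0$, where $v$ and $v'$ are
continuous in $\theta$ and lie in the first quadrant.
Let $\phi\in(0,\pi/2)$ be the polar angle of the leading eigenvector of $R$,
and let $\phi+\delta$ and $\phi+\delta'$ be those of $v$ and $v'$, so that
\beq
\label{range}
-\phi\le\delta,\delta'\le\pi/2-\phi.
\eeq
Apart from the common factor $\prod_\theta(\omega e^\gamma)^m$ and constants,
$Z$ and the square root of (\ref{torus}) for $2m+r$ rows are
\[
\prod_\theta\big[1+e^{-2(m-m_0)\gamma}\tan\delta\tan\delta'\big],\quad
\prod_\theta\big[1\pm e^{-(2m+r)\gamma}\big].
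\]
Both products tend to $1$ as $m\to\infty$, so a representation requires them
to be equal.
Since $\gamma$ is positive and strictly increasing in $\theta$, the slowest
exponential in $m$ shows that the factors with the smallest $\theta$ agree.
Cancelling these and repeating the argument gives
\beq
\label{cond}
\tan\delta\tan\delta'=\pm e^{-(2m_0+r)\gamma}.
\eeq
As $n$ is an arbitrary even number, (\ref{cond}) holds by continuity for all
$0<\theta<\pi$.

Suppose that $\Co$ is represented at some $T>T_c$.
The right hand side of (\ref{cond}) is then bounded below by a positive
constant.
Thus $\delta$ and $\delta'$ never vanish and have one common sign for all
$\theta$.
At the ends of the interval,
\begin{align}
R|_{\theta=0}&=4\,{\rm diag}(e^{2b}\sinh^2a,\;e^{-2b}\cosh^2a),\nn\\
\label{ends}
R|_{\theta=\pi}&=4\,{\rm diag}(e^{2b}\cosh^2a,\;e^{-2b}\sinh^2a).
\end{align}
For $T>T_c$ this implies $\phi\to\pi/2$ as $\theta\to0$ and $\phi\to0$ as
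$\theta\to\pi$.
By (\ref{range}), positive $\delta$, $\delta'$ tend to zero in the first
limit, and negative ones tend to zero in the second.
Either case contradicts (\ref{cond}).
Together with (\ref{r3}) and (\ref{r4}), this proves that
\emph{a layered boundary condition representing $\Co$ exists if and only if
$T\le T_c$.}

The fields in (\ref{r2})--(\ref{r4}) have to be tuned with the temperature,
and we now show that this cannot be avoided.
Let all couplings of a layered boundary condition be proportional to
$\beta$, and let it represent $\Co$ or $\So$, with fixed $r$, on some
interval of temperatures.
For fixed $\theta$, both sides of (\ref{cond}) are analytic for $\beta>0$,
so we may let $\beta\to0$.
There $e^{-\gamma}\simeq a$, and hence the leading term of
$\tan\delta\tan\delta'$ must be independent of $\theta$.

Write $B_{b_\mu}A_{a_{\mu-1}}\cdots B_{b_1}A_{a_0}e_\pm\propto f+\zeta_\mu g$,
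so that $\zeta_0=y/(\pm1-x)$.
The matrices $A_a$ and $B_b$ act on $\zeta$ by
\beq
\label{maps}
\zeta\to\zeta\tanh^2a,\qquad
\zeta\to\frac{\zeta+(y+x\zeta)\tanh2b}{1+(y\zeta-x)\tanh2b},
\eeq
respectively, which gives for $\mu\ge1$
\beq
\zeta_\mu=2b_\mu y+4b_\mu^2xy+a_{\mu-1}^2\zeta_{\mu-1}+O(\beta^3).
\eeq
The leading eigenvector of $B_bA_a$ has $\zeta_*=2by+4b^2xy+O(\beta^3)$.
Let $\mu$ be the largest index at this end with
$(a_{\mu-1}^2,b_\mu)\ne(a^2,b)$, or $\mu=1$ if there is none.
We may take $v\propto B_{-b/2}(f+\zeta_\mu g)$, and then
$\tan\delta\simeq-(\zeta_\mu-\zeta_*)$.

If $b_\mu\ne b$, we have $\zeta_\mu-\zeta_*\simeq2(b_\mu-b)y$.
If $b_\mu=b$, then by (\ref{maps}) $\zeta_\mu-\zeta_*$ equals
$\zeta_{\mu-1}\tanh^2a_{\mu-1}-\zeta_*\tanh^2a$ up to a factor $1+O(\beta)$.
For $\mu=1$, the leading term of this expression is $a_0^2\zeta_0$ if
$a_0\ne0$ and $-2a^2by$ if $a_0=0$.
For $\mu\ge2$ the expression is
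\begin{multline}
2(a_{\mu-1}^2b_{\mu-1}-a^2b)y+4(a_{\mu-1}^2b_{\mu-1}^2-a^2b^2)xy\\
+a_0^2a_1^2\zeta_0+O(\beta^5),
\end{multline}
where the $\zeta_0$ term is present only for $\mu=2$.
The two parentheses cannot both vanish, since this would imply
$b_{\mu-1}=b$ and then $a_{\mu-1}^2=a^2$.

Because $y=(\pm1-x)\zeta_0$, the leading term of $\tan\delta$ is in every
case a power of $\beta$ times $\zeta_0P(x)$ with a nonzero polynomial $P$.
This polynomial is constant only if $\mu=1$, $b_1=b$ and $a_0\ne0$.
The other end gives $\zeta_0'P'(x)$ in the same way, and
$\zeta_0\zeta_0'PP'$ has to be a nonzero constant.
If both frozen rows have type $\pm$, this fails, because
$\zeta_0\zeta_0'=(1\pm x)/(1\mp x)$ vanishes at $x=\mp1$.
For opposite types, $\zeta_0\zeta_0'=-1$, so $P$ and $P'$ are constant and
we are back at (\ref{zpq}).
By (\ref{uj}), condition (\ref{cond}) then reads
\beq
(w-p)(w-q)=\mp w^r(1-pw)(1-qw)
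\eeq
for an interval of values of $w=e^{-\gamma}$, and hence identically in $w$.
For small $\beta$ we have $|p|,|q|<1$ by (\ref{fields}), so the right hand
side has no zero with $0<|w|<1$.
This forces $p=q=0$.
Therefore \emph{the BK boundary conditions are the only
temperature-independent layered ones that represent $\So$, and none
represent $\Co$.}

We turn to the triangular lattice, with even $n$ and odd $k$.
Add bonds $d\,s_{\mu,\nu+1}s_{\mu+1,\nu}$ with $d\ge0$ to (\ref{energy}).
Now $T\le T_c$ means $z_az_b+z_bz_d+z_dz_a\ge1$ \cite{hout}, or equivalently
\beq
\label{tct}
e^{2b}\sinh(a+d)\ge\cosh(a-d).
\eeq
$\V_a$ is replaced by the matrix $\D_\sigma$ with elements
$\exp\sum_\nu s'_\nu(as_\nu+ds_{\nu+1})$, where $s_{n+1}=\sigma s_1$.
Let $\D$ act as $\D_{\pm1}$ on the subspace $\U=\pm1$.
Counting the reversed bonds gives, element by element,
\begin{align}
(\M_{\nu-1}\D_\sigma)_{s's}&=e^{2as'_\nu s_\nu}(\D_{-\sigma}\M_\nu)_{s's},\nn\\
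(\M_\nu\D_\sigma)_{s's}&=e^{-2ds'_\nu s_{\nu+1}}(\D_{-\sigma}\M_\nu)_{s's}.
\end{align}
Multiply both equations by $s'_\nu$, expand the exponentials and eliminate
the common term $\Z_\nu\D_{-\sigma}\M_\nu$.
Do the same with $s_\nu$, after moving the exponentials to the left and
lowering $\nu$ cyclically by one in the second equation.
The results are
\begin{align}
(c_d\xi_\nu-c_a\eta_\nu)\D&=\D(c_az_d\xi_{\nu+1}-c_dz_a\eta_\nu),\nn\\
\label{inter}
(c_dz_a\xi_\nu+c_az_d\eta_{\nu-1})\D&=\D(c_a\xi_\nu+c_d\eta_\nu),
\end{align}
with $\xi_{n+1}=-\xi_1$ and $\eta_0=-\eta_n$.

These equations are also solved by the product over pairs of the operators
that act on $(e_+,e_-)$ as
\beq
A_{a,d}=2\begin{pmatrix}c_{a+d}-x&y\\y&c_{a-d}+x\end{pmatrix}
\eeq
and on $\psi_{\pm\theta}^\dagger f$ as $\tau_\pm=2(z_a+z_de^{\pm i\theta})$.
To check this, set $\alpha_\pm=(\mp i,1)$.
The Fourier components $\psi_\theta^\dagger\pm\psi_{-\theta}$ of $\xi$ and
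$\eta$ map $(e_+,e_-)$ to $\psi_\theta^\dagger f$ with coefficients
$e^{\pm i\theta/2}\alpha_\pm$, and they map $\psi_{-\theta}^\dagger f$ to
$\pm e^{\pm i\theta/2}\alpha_\pm^T$.
Equations (\ref{inter}) then follow from
\beq
\alpha_\pm A_{a,d}=2c_ac_d\,\alpha_\pm+2(e^{\mp i\theta}-z_az_d)\alpha_\mp.
\eeq
Since $\det A_{a,d}=\tau_+\tau_-\ne0$, this solution is invertible, and the
combinations on the left of (\ref{inter}) span all $\xi_\nu$ and $\eta_\nu$.
By Schur's lemma the solution equals $\D$ up to a factor.
The factor is $1$, since both operators have the vacuum expectation value
$2^n[(\cosh a\cosh d)^n+(\sinh a\sinh d)^n]$.

Thus (\ref{cyl}) holds with $A_{a,d}$ for each triangular layer.
As the torus with $2m$ rows we take $m$ layers $\D$ followed by their $m$
mirror images $\D^T$.
For $d=0$ this is the square lattice, and for $d=a$ it is the homogeneous
triangular lattice on a rectangular torus.
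Transposition only exchanges $\tau_+$ and $\tau_-$, so (\ref{torus}) holds
for even numbers of rows with $W=A_{a,d}B_b$ and $\omega=|\tau_\pm|$.
Consequently (\ref{old}) remains true for all $a$, $b$, $d$.

For $\Co$ we use a consequence of (\ref{ch}),
\beq
\label{trw}
e_-^T(2W-\tr W)W^me_+=2ye^{2b}\tr W^m.
\eeq
Replace the first layer by a uniform field $h$, and choose
\beq
\cosh2h=\frac{e^{2b}c_{a+d}-e^{-2b}c_{a-d}}{2c_b},\quad
e^{4b_1}=\frac{e^{4b}+1}{2}.
\eeq
Then $B_{b_1-b}A_he_+=\frac12e^{-2b_1}(2W-\tr W)e_+$, so (\ref{trw}) and
(\ref{c3}) give
\beq
\label{t1}
\Co^{(2m,n)}=(2e^{2b_1-2b})^n\big[Z^{(m,n)}\big]^2.
\eeq
The field $h$ is real precisely when (\ref{tct}) holds.

For $T>T_c$ and $d\ne a$, the impossibility proof carries over with $r$
even, also if the boundary layers contain arbitrary real diagonal couplings.
Indeed, the entries of $A_{a_\mu,d_\mu}$ are positive, and
$\cosh\gamma=\tr W/2\omega$ is bounded and strictly increasing in $\theta$.
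In (\ref{ends}), $a$ becomes $a+d$ in the first entries and $a-d$ in the
second ones, which leaves the limits of $\phi$ unchanged.

For $d=a$, however, $\gamma$ diverges at $\theta=\pi$, and there is a
solution above $T_c$.
Keep the bulk couplings at the end of type $+$ and make row $m$ a free edge.
Set $b_m=b'$ and give both couplings between rows $m-1$ and $m$ the value
$a'$, where
\beq
\coth2b'=\frac{c_b-e^{2b}z_a^2}{z_b},\qquad
z_{a'}^2=\frac{2z_a^2}{1-z_a^2}.
\eeq
These equations have positive solutions for $e^{2b}z_a<1$, that is, for
$T>T_c$.
Both $(z_b/z_{b'})e_-^TA_0B_{b'}A_{a',a'}B_b$ and $e_-^T(2W-\tr W)W$ then
have the components
\begin{gather}
8e^{2b}y\,(c_b+e^{2b}z_a^2-xz_b),\nn\\
8e^{-2b}(1+x)(c_b-e^{2b}z_a^2-xz_b),
\end{gather}
and (\ref{trw}) yields
\beq
\label{t2}
\Co^{(2m,n)}=(z_b/z_{b'})^n\big[Z^{(m,n)}\big]^2.
\eeq
Hence \emph{on the triangular lattice, $\Co$ is represented by a layered
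boundary condition if and only if $T\le T_c$ or $d=a$.}
For $d=a$ the alternating row in (\ref{t1}) exerts no field, so both
(\ref{t1}) and (\ref{t2}) involve pure ferromagnets.

The reduction to $2\times2$ matrices used here is standard for cylinders
with a surface field or with layered couplings \cite{mcwu}.
Hobrecht and Hucht \cite{hohu} treated uniform and staggered surface fields
in this way, with Chebyshev polynomials of the second kind describing the
bulk, and infinite strips with arbitrary surface fields were solved in
\cite{abma}.
The BK product has been extended to an imaginary bulk field \cite{lyberg}
and to the free-fermion, triangular and honeycomb models \cite{liwa1}, and
it has been rederived by transfer matrices \cite{liwa2}.
A square root of $\Co$ also occurs as one term of the partition function on
a Klein bottle \cite{luwu}.
To our knowledge, the relations (\ref{r1})--(\ref{r4}) beyond the case
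(\ref{old}), the relations (\ref{t1}) and (\ref{t2}), and the impossibility
and uniqueness statements are new.

We close with a consequence for FSS.
By (\ref{uj}), $u_m=\prod_{j=1}^m\{\tr W-2\omega\cos[j\pi/(m+1)]\}$, so on
the square lattice
\beq
\hat Z_{0,0}^{(m,n)}=\!\prod_{0<\theta<\pi}\prod_{j=1}^m
4\Big[c_ac_b-z_a\cos\frac{j\pi}{m+1}-z_b\cos\theta\Big].
\eeq
For $a=b$ its zeros are $\sinh2a=e^{\pm i\alpha}$ with
\beq
2\cos\alpha=\cos\frac{j\pi}{m+1}+\cos\theta.
\eeq
The circle theorem of \cite{brku} thus extends to odd $n$ and to
antiperiodic cylinders, apart from the trivial zeros of (\ref{unc}) at
$\cosh a=0$.
The leading zero lies exactly at $\alpha=\pi/(m+1)$ if $n=m+1$ and
$\sigma_b=1$, or if $n=2m+2$ and $\sigma_b=-1$.

Our impossibility and uniqueness proofs concern layered boundaries only.
We leave open whether they extend to couplings that vary along the boundary,
and whether (\ref{r1})--(\ref{r4}) have a purely combinatorial proof that
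avoids fermions.

\end{document}
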